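# Surface Codes That Attain and Exceed the Quantum Gilbert–Varshamov Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and replica arguments place the thresholds of surface codes on various lattices near the zero-rate quantum Gilbert–Varshamov bound $h(p_X)+h(p_Z)=1$. We prove that periodic planar lattices attain this bound and exceed it. For every bias we construct a lattice, with a unit cell of size polynomial in $1/\epsilon$, whose thresholds lie within $\epsilon$ of the entropic values for all mixtures of errors and qubit loss simultaneously. We then show that every interior point of the bound is strictly exceeded by some lattice with an efficient decoder. In particular, surface codes can tolerate 11.2% independent bit and phase errors, or 19.0% depolarizing noise, and at strong bias they beat the bound by an unbounded factor. Finally, we determine the trade-off between error- and loss-tolerances: every lattice obeys $p_Z^{\rm loss}\le(1-2p_Z^{\rm th})^2$, and this inequality is sharp along the whole curve.

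---

***Introduction.—*** Topological codes store quantum information in the homology of a surface, out of reach of local errors [1]. With perfect syndrome measurements, the surface code on the square lattice has an optimal threshold of about 10.9% [2]. This is slightly below the value 11.003% given by the zero-rate quantum Gilbert–Varshamov (GV), or hashing, bound [3]
$$h(p_X)+h(p_Z)=1, \tag{1}$$
where $h$ is the binary entropy. Fujii and Tokunaga [4] simulated surface codes on four lattices and found threshold pairs a little below Eq. (1) (see also Ref. [5]). They proposed that this behavior is universal. Building on Ref. [6], they also described a qualitative trade-off between error- and loss-tolerances.

Equation (1) is also predicted by a duality argument with replicas [7], which has recently been extended to other zero-rate codes, to loss, and to disordered noise [8]. That argument is an approximation. Numerical work gives values close to it on common lattices [9] and small deviations of either sign on hierarchical lattices [10]. The XZZX code appears numerically to pass the hashing bound under biased noise [11]. To our knowledge, no surface code has been proved to reach Eq. (1).

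More is known for other codes. Repetition codes concatenated with random outer codes pass the hashing bound [12], up to 11.27% for $p_X=p_Z$ [13]. Unrestricted codes do better, and a recent preprint reports that they reach the no-cloning limit [14].

In this letter we prove three results about surface codes themselves.

1. *Suitable lattices follow the GV bound to any accuracy, for errors and loss at once* (Theorem 1).
2. *Other lattices strictly exceed the bound, at every bias* (Theorem 2). It is therefore neither a ceiling nor a universal law.
3. *The trade-off between error- and loss-tolerances is an exact inequality* (Theorem 3).

Our lattices are square lattices whose edges are replaced by series–parallel networks. Such a replacement is a concatenation with repetition codes, and the result is still a surface code. The two ways of joining networks act on the noise as the two steps of Arıkan's polar transform [15], with opposite roles for $X$ and $Z$, as in quantum polar codes [16]. We join the polarized networks by the amplifier of Moore, Shannon and Valiant [17]. This makes the threshold depend on the noise only through its entropy, a property that classical polar codes acquire by other means [18].

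***Surface codes on series–parallel lattices.—*** A *lattice* $\mathcal L$ is a connected, doubly periodic planar graph, taken with $L\times L$ unit cells on a torus. Vertices of degree two and faces with two sides are allowed. Qubits sit on the edges, with a $Z$-type stabilizer for each face and an $X$-type stabilizer for each vertex. Thus $Z$ errors are chains on $\mathcal L$, and $X$ errors are chains on the dual $\bar{\mathcal L}$. Syndrome measurements are perfect.

We describe errors of one type by a *noise* $W=(\xi;y)$, drawn independently on each edge. Here $\xi$ is the error bit, and $y$ is finite-valued side information given to the decoder. Put $r=\Pr(\xi=1|y)$ and $b=2\sqrt{r(1-r)}$, and define
$$H(W)=\mathbb E\,h(r),\qquad B(W)=\mathbb E\,b,\qquad V(W)=\mathbb E\,b^2 .$$
The standard inequalities $b^2\le h(r)\le b$ give
$$B^2\le V\le H\le B. \tag{2}$$
A lost qubit is flagged and replaced by a maximally mixed one, so it has $r=1/2$. For error rate $p$ and loss rate $q$,
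$$H=q+(1-q)h(p),\qquad 1-V=(1-q)(1-2p)^2 . \tag{3}$$
We call $W$ *pure loss* if $b$ is always 0 or 1.

A noise is *correctable* if the failure probability of the optimal decoder tends to zero as $L\to\infty$. It is *efficiently correctable* if a polynomial-time decoder fails with probability exponentially small in $L$. Decoders know the law of the noise. If both types of error are correctable, a union bound shows that the code works, whatever the correlation between them.

The thresholds $p_X^{\rm th}$ and $p_Z^{\rm th}$ are the suprema of correctable rates $p\le1/2$ at $q=0$. As in Ref. [4], $p_Z^{\rm loss}$ is the loss rate tolerated by the logical $Z$ information. That is, it is the supremum of $q$ for which $X$ errors are correctable at $p=0$. We define $p_X^{\rm loss}$ likewise. All smaller rates are correctable too, since a decoder can simulate extra noise.

A *network* is a two-terminal graph built from single edges by series composition $N\circ N'$ and parallel composition $N\parallel N'$. Exchanging the two operations gives the dual network $N^*$. Let $\mathcal L[N]$ be $\mathcal L$ with each edge replaced by $N$. Subdividing an edge doubles its dual edge, and conversely, so the dual of $\mathcal L[N]$ is $\bar{\mathcal L}[N^*]$. For independent noises define
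$$W\circ W'=(\xi;\ \xi+\xi',y,y'),\qquad W\parallel W'=(\xi+\xi';\ y,y'),$$
with addition modulo 2. Applying these rules along the construction of $N$ gives a noise $N[W]$.

**Lemma 1.** *Decoding $Z$ errors $W$ on $\mathcal L[N]$ is equivalent to decoding $Z$ errors $N[W]$ on $\mathcal L$. For $X$ errors the same holds with $N^*[W]$. The reductions take linear time.*

*Proof.* In each copy of $N$, let the effective error be the parity of the errors on the edges at its first terminal. The parity at the second terminal differs from it by the sum of the inner syndromes. In parallel composition the effective errors add. In series composition the new inner vertex reveals their sum. So the effective error, together with the flags and inner syndromes, is the noise $N[W]$. Different copies are independent.

Within each copy, join every violated inner vertex to the second terminal by a path, and add these known paths to the error. The resulting chain is a sum of contractible cycles, plus one path between the terminals if the effective error is 1. Its syndrome and homology class are therefore those of the effective errors on $\mathcal L$. The statement for $X$ follows by duality. ∎

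The two compositions obey
$$H(W\circ W')+H(W\parallel W')=H(W)+H(W'), \tag{4}$$
$$B(W\circ W')=BB',\qquad 1-B(W\parallel W')\ge(1-B)(1-B'), \tag{5}$$
$$V(W\circ W')\ge VV',\qquad 1-V(W\parallel W')=(1-V)(1-V'). \tag{6}$$
Equation (4) is the chain rule. For the others, fix $y,y'$ and let $s=\Pr(\xi+\xi'=1)$. In series, the new value of $b$ is $bb'/(2s)$ with probability $s$, and $bb'/[2(1-s)]$ otherwise. In parallel, $1-2r$ is multiplicative, so the new value is
$$\sqrt{b^2+b'^2-b^2b'^2}\le b+b'-bb'. \tag{7}$$
Averaging gives Eqs. (5) and (6).

Let $f_N(x)$ be the probability that the terminals of $N$ are connected when each edge $a$ is open independently with probability $x_a$. Then $f_{N^*}(x)=1-f_N(1-x)$. If the edges carry independent noises $W_a$, induction with Eqs. (5) and (6) shows that the effective noise satisfies
$$B\le f_N\big(\{B(W_a)\}\big),\qquad V\ge f_N\big(\{V(W_a)\}\big). \tag{8}$$

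We need two more facts, both based on known arguments. The first is the information-percolation comparison [19], and the second is the Peierls bound [2].

**Lemma 2.** *On any lattice: (a) if errors $W$ of one type are correctable, so is pure loss at rate $V(W)$ for that type; (b) pure loss at rate $v$ for $Z$ errors and at rate $1-v$ for $X$ errors are not both correctable.*

*Proof.* Under pure loss, optimal decoding succeeds if the lost edges contain no homologically nontrivial cycle. Otherwise it fails with probability at least 1/2.

(a) Let $\gamma$ be a uniformly random element of the cycle space, and let $U$ be its homology class. Decoding is equivalent to estimating $U$ from the observations $O_a=(\gamma_a+\xi_a,y_a)$ on all edges $a$. Flipping a bit with probability $r$ multiplies its mutual information with any other variable by at most $(1-2r)^2=1-b^2$ [20]. Conditioning on the observations $O'$ at the other edges and averaging over $y_a$, we get
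$$I(U;O_a|O')\le(1-V)\,I(U;\gamma_a|O').$$
The right side is the information obtained by seeing $\gamma_a$ with probability $1-V$ and nothing otherwise. Replacing the noise by pure loss at rate $V$, one edge at a time, thus never increases the conditional entropy of $U$.

If $W$ is correctable, the initial entropy tends to zero by Fano's inequality. The final entropy is at least the probability that the lost edges contain a nontrivial cycle. This proves (a).

(b) Suppose an edge set $D$ contains no nontrivial cycle. A nontrivial dual cycle then meets every cycle in $D$ an even number of times. It therefore agrees on $D$ with a product of vertex stabilizers, and can be moved off $D$. So the probabilities that $D$ contains a nontrivial cycle and that its complement contains a nontrivial dual cycle add up to at least 1. ∎

**Lemma 3.** *On the square lattice, $W$ is efficiently correctable if $B(W)\le1/4$, and is not correctable if $V(W)\ge1/2$.*

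*Proof.* Use weighted matching to find the most likely chain given the syndrome and side information. If this fails, its difference from the true chain contains a noncontractible simple cycle $\gamma$. By optimality, adding $\gamma$ to the true chain does not lower its likelihood. Markov's inequality for the square root of the likelihood ratio bounds the probability of this event by $B^{|\gamma|}$. The failure probability is thus at most
$$\sum_{n\ge L}4L^2\,3^{n-1}B^n\le6L^2(3/4)^L.$$
The second claim follows from Lemma 2 and self-duality. ∎

***Threshold values.—*** Our first result realizes the behavior proposed in Ref. [4].

**Theorem 1.** *There is an absolute constant $c$ with the following property. For $0<R<1$ and $0<\epsilon<\min(R,1-R)$, there is a lattice with at most $\epsilon^{-c}$ qubits per unit cell such that, for every noise $W$:*

- *$Z$ errors are efficiently correctable if $H(W)\le R-\epsilon$, and not correctable if $H(W)\ge R+\epsilon$;*
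- *$X$ errors are efficiently correctable if $H(W)\le 1-R-\epsilon$, and not correctable if $H(W)\ge 1-R+\epsilon$.*

The proof is given in the section on the systematic construction. The lattice does not depend on $W$. Its two threshold curves in the plane of error and loss rates are therefore, up to $\epsilon$,
$$q+(1-q)h(p_Z)=R,\qquad q+(1-q)h(p_X)=1-R .$$
In particular, $|h(p_X^{\rm th})+h(p_Z^{\rm th})-1|\le2\epsilon$.

Theorem 1 also gives a way past the bound. For noises $W_X,W_Z$ and a network $N$, put
$$S(N)=H(N^*[W_X])+H(N[W_Z]).$$
If $S(N)<1$, choose $R$ strictly between $H(N[W_Z])$ and $1-H(N^*[W_X])$, and take $\mathcal L$ from Theorem 1 with $\epsilon$ small. Lemma 1 for $\mathcal L[N]$ and the continuity of entropy give the following criterion:

*If $S(N)<1$ for some network $N$, then one lattice efficiently corrects $W_X$, $W_Z$ and all sufficiently close noises.*

**Theorem 2.** *Suppose that $H(W_X)+H(W_Z)\le1$, and that $W_X$ and $W_Z$ are not both pure loss. Then $S(N)<1$ for some network $N$. In particular, for every point of Eq. (1) with $0<p_X,p_Z<1/2$, some lattice has*
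$$p_X^{\rm th}>p_X\quad\text{and}\quad p_Z^{\rm th}>p_Z$$
*under efficient decoding.*

*Proof.* By duality we may assume that $W_Z$ is not pure loss. Suppose that $S(N)\ge1$ for every $N$. Then $S=1$ for a single edge. Equation (4), applied to both types of error, gives
$$S(N\circ N)+S(N\parallel N)=2S(N).$$
So $S(N)=1$ forces $S(N\circ N)=1$. Hence the path $\Pi_n$ of $n$ edges has $S(\Pi_n)=1$ whenever $n$ is a power of two.

Equation (2) implies $(1-V)/2\le1-H\le1-V$. With $\chi=1-V(W_X)$, Eq. (6) then gives, for these $n$,
$$\tfrac12\chi^n\le1-H(\Pi_n^*[W_X])=H(\Pi_n[W_Z])\le\chi^n. \tag{9}$$

We now compute the same entropy directly. Each observation on $\Pi_n$ leaves two complementary error patterns, with joint probabilities $P$ and $P'$. Together they contribute $2\sqrt{PP'}\,g(\ln(P/P'))$ to the entropy, where
$$g(\ell)=\cosh(\ell/2)\,h\big(1/(1+e^\ell)\big),$$
and they contribute nothing if $PP'=0$. Since $P$ and $P'$ factor over the edges,
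$$H(\Pi_n[W_Z])=B^n g_n,\qquad g_n=\mathbb E\,g(\ell_1+\dots+\ell_n), \tag{10}$$
where $B=B(W_Z)>0$. The $\ell_i$ are independent. Each equals $\ln[\Pr(\xi,y)/\Pr(\xi+1,y)]$, with $(\xi,y)$ drawn with probability $\sqrt{\Pr(0,y)\Pr(1,y)}/B$. This law is bounded and symmetric. Its variance $\sigma^2$ is positive because $W_Z$ is not pure loss.

The function $g$ is bounded and vanishes at infinity, so the central limit theorem gives $g_n\to0$. On the other hand, $h\ge b^2$ gives $g(\ell)\ge1/\cosh(\ell/2)\ge e^{-|\ell|/2}$. Jensen's inequality then yields $g_n\ge e^{-\sigma\sqrt n/2}$, so $g_n^{1/n}\to1$.

Taking $n$th roots in Eq. (9) now shows that $B=\chi$. But then Eq. (9) requires $g_n\ge1/2$, a contradiction. ∎

The exception for pure loss is necessary, by Lemma 2(b).

Explicit values follow from five edges in parallel, which is the repetition code used in Ref. [12]. At bit-flip rate $a$, with $u_j=a^j(1-a)^{5-j}$, the effective $X$ error has entropy
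$$F(a)=\sum_{j=0}^2\binom5j(u_j+u_{5-j})\,h\!\left(\frac{u_j}{u_j+u_{5-j}}\right).$$
For independent errors with $p_X=p_Z=p$,
$$S=F(p)+h\!\left(\tfrac12-\tfrac12(1-2p)^5\right).$$
At $p=0.112$ this is $0.0576+0.9421<1$. So *some surface code has both thresholds above 11.2%*. The 5-in-77 repetition code is also a network, and the entropy computed for it in Ref. [13] raises this value to 11.27%.

Now take depolarizing noise of total rate $p$, so that $a=2p/3$. Include the four inner face syndromes in the side information of the effective $Z$ error. The criterion still applies, because different copies of the network remain independent. If any of the five qubits has a bit flip, the effective $Z$ error is uniform. If none has, its bias is $[(1-2a)/(1-a)]^5$. The inner syndrome is trivial with probability $u=u_0+u_5$, so
$$S=F(a)+\left[1-u+u\,h\!\left(\frac12-\frac{(1-2a)^5}{2u}\right)\right].$$
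At $p=0.19$ this is $0.0786+0.9206<1$. So *some surface code has a depolarizing threshold above 19.0%*, whereas the hashing value is 18.93%.

***Loss-tolerance.—*** Reference [4] observed that robustness against $Z$ errors comes with fragility of the logical $Z$ information under loss. The exact form of this trade-off is as follows.

**Theorem 3.** *(a) On every lattice, if $Z$ errors $W$ are correctable, then $p_Z^{\rm loss}\le1-V(W)$. In particular,*
$$p_Z^{\rm loss}\le(1-2p_Z^{\rm th})^2. \tag{11}$$
*(b) Let $0<\lambda<1$ and $0<\epsilon<\min(\lambda,1-\lambda)$. Some lattice efficiently corrects all $Z$ errors with $1-V\ge\lambda+\epsilon$ and all $X$ errors with $B\le\lambda-\epsilon$. It has $p_Z^{\rm loss}\ge\lambda-\epsilon$ and $(1-2p_Z^{\rm th})^2\le\lambda+\epsilon$, so Eq. (11) is sharp along the whole curve.*

*The same statements hold with $X$ and $Z$ exchanged.*

*Proof.* Part (a) combines the two parts of Lemma 2.

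For (b), let $N$ consist of $m=\lceil\lambda^{-n}\rceil$ bundles in series, each of $n$ parallel edges. For the stated $Z$ errors, Eqs. (2), (5) and (6) give
$$B(N[W])\le[1-(1-V)^n]^{m/2}\le\exp\!\left[-\tfrac12(1+\epsilon/\lambda)^n\right].$$
For the stated $X$ errors,
$$B(N^*[W])\le mB^n\le2(1-\epsilon/\lambda)^n .$$
Both bounds are below 1/4 for large $n$. Substitute $N$ into the square lattice and apply Lemmas 1 and 3. ∎

The duals of these lattices achieve every pair of error rates with
$$2\sqrt{p_Z(1-p_Z)}<(1-2p_X)^2. \tag{12}$$
This is the region found in Ref. [13] for long repetition codes with a random outer code. Table I compares our guarantees with Ref. [4].

| Lattice of Ref. [4] | $p_X$ | $p_Z$ in Ref. [4] | $p_Z$ from Theorem 2 | $p_Z$ from Eq. (12) |
|---|---|---|---|---|
| square | 0.103 | 0.103 | **0.117** | 0.111 |
| Kagome | 0.095 | 0.116 | **0.126** | 0.122 |
| hexagonal | 0.065 | 0.159 | 0.167 | **0.173** |
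| tri-hexa | 0.041 | 0.205 | 0.216 | **0.230** |

*Table I. Thresholds simulated with a matching decoder in Ref. [4], and phase-error rates provably tolerated by our lattices at the same $p_X$. The last two columns evaluate Eqs. (1) and (12), rounded down.*

The gain over the GV bound is largest at strong bias. Let $p_Z=1/2-\eta$ with $\eta\to0$. Equation (1) allows $p_X\sim\eta^2/\ln(1/\eta)$, while Eq. (12) allows $p_X\sim\eta^2/2$. Conversely, Lemma 2 gives the no-cloning condition $V(W_X)+V(W_Z)\le1$, which here reads $p_X(1-p_X)\le\eta^2$. *These lattices thus beat the GV bound by an unbounded factor, and are asymptotically within a factor of two of the best possible lattice.*

They also show that the loss thresholds do not determine the error thresholds. Fix $W$ with $B(W)>\lambda$. The computation in Eq. (10), with $b^2$ in place of $h$, gives $V(\Pi_n[W])\ge B^ne^{-\sigma\sqrt n/2}$. For the network in Theorem 3(b), Eq. (6) then gives
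$$V(N^*[W])\ge1-\exp\!\big(-mB^ne^{-\sigma\sqrt n/2}\big)\to1,$$
so these $X$ errors are not correctable for large $n$. At $\lambda=1/2$, both loss thresholds tend to the square-lattice value 1/2, while $(p_X^{\rm th},p_Z^{\rm th})$ tends to $(6.70\%,14.64\%)$. Theorem 1 with $R=1/2$ gives $(11.00\%,11.00\%)$ at the same loss thresholds.

***Systematic construction of the lattices.—*** We now prove Theorem 1. The first step produces networks whose effective noises are nearly pure loss, with average rate $H(W)$. The second step compares that average with $R$.

*Step 1: polarization.* Start with a single edge. In each of $n$ rounds, replace every network $P$ in the list by the two networks $P\circ P$ and $P\parallel P$. This gives $k=2^n$ networks $P_1,\dots,P_k$ with $k$ edges each, and duality permutes the list. Let $\bar B$ and $\bar V$ be the averages of $B(P_i[W])$ and $V(P_i[W])$. Equations (2) and (4) give $\bar V\le H(W)\le\bar B$.

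We bound $\bar B-\bar V$ by the method of Ref. [21]. Let $z=B(P[W])$. Its two descendants have parameters $z^2$ and $z'$, where
$$z\sqrt{2-z^2}\le z'\le z(2-z).$$
The upper bound is Eq. (5). The lower bound is Jensen's inequality, since the left side of Eq. (7) is convex in each variable. It follows that
$$1-z'=\frac{1-z'^2}{1+z'}\le\frac{(1-z^2)^2}{1+z}=(1-z)(1-z^2).$$
For $\psi(z)=\sqrt{z(1-z)}$ we therefore have $\frac12[\psi(z^2)+\psi(z')]\le\rho\,\psi(z)$, where
$$\rho=\max_{0\le z\le1}\tfrac12\left[\sqrt{z(1+z)}+\sqrt{(2-z)(1-z^2)}\right].$$
By Cauchy–Schwarz, the square of the maximized expression is at most $1-z^2(1-z)/2$. At both endpoints it equals 1/2. Hence $\rho<1$.

After $n$ rounds the average of $\psi$ is at most $\rho^n/2$. Since $B-V\le B(1-B)\le\psi(B)/2$, we get $\bar B-\bar V\le\rho^n/4$. Take the least $n$ with $\rho^n\le\epsilon$. Then $k$ is polynomial in $1/\epsilon$, and for every $W$,
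$$H(W)-\epsilon/4\le\bar V\le\bar B\le H(W)+\epsilon/4. \tag{13}$$

*Step 2: amplification.* We build a network $T$ whose edges carry labels in $\{1,\dots,k\}$. For $x\in[0,1]^k$ with mean $\bar x$, let $f_T(x)$ be its connection probability when each edge labeled $i$ is open independently with probability $x_i$. We require
$$f_T(x)\le\tfrac14\ \text{ if }\ \bar x\le R-\tfrac34\epsilon,\qquad f_T(x)\ge\tfrac34\ \text{ if }\ \bar x\ge R+\tfrac34\epsilon. \tag{14}$$

Following Ref. [17], let $D_0$ be an edge and $D_{d+1}=(D_d\circ D_d)\parallel(D_d\circ D_d)$. With all edges open with probability $t$, the connection probability of $D_d$ is the $d$th iterate $A^d(t)$ of $A(t)=2t^2-t^4$. With $\phi=(\sqrt5-1)/2$,
$$A(t)-\phi=(t-\phi)\left[1+t(1-t)(t+1/\phi)\right].$$
The bracket is at least 1 on $[0,1]$ and at least 1.2 on $[1/4,7/8]$. So if $|t-\phi|\ge\epsilon/6$, then $d_1=\lceil\log_{1.2}(6/\epsilon)\rceil$ iterations carry $t$ out of the latter interval, on its own side of $\phi$. Moreover,
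$$2A(t)\le(2t)^2,\qquad 4[1-A(t)]\le[4(1-t)]^2 .$$
So $j$ further iterations bring it within $2^{-2^j}$ of 0 or 1, respectively.

Let $K=\lceil4/\epsilon\rceil$, take the least $j$ with $2^j\ge3+k\log_2(K+1)$, and put $d=d_1+j$. Form $T$ by treating the edges of $D_d$ independently:

- with probability $1/3$, give the edge a uniformly random label;
- with probability $\phi-R/3$, fix it open;
- otherwise, fix it closed.

For each $x$, averaging over these choices gives
$$\mathbb E f_T(x)=A^d\big(\phi+(\bar x-R)/3\big).$$
Consider the grid points $x\in\{0,1/K,\dots,1\}^k$. We ask that $f_T(x)\le1/4$ when $\bar x\le R-\epsilon/2$, and that $f_T(x)\ge3/4$ when $\bar x\ge R+\epsilon/2$. By Markov's inequality, each of these at most $(K+1)^k$ conditions fails with probability at most $4\cdot2^{-2^j}$. So all of them hold with probability at least 1/2. Fix such a $T$. Since $f_T$ is monotone, rounding an arbitrary $x$ up or down to the grid gives Eq. (14).

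The fixed edges can be removed without changing $f_T$. An open part in series, or a closed part in parallel, is dropped. An open part in parallel, or a closed part in series, fixes the whole composite. Since $f_T$ is not constant, what remains is a network with only labeled edges.

*Step 3: the lattice.* Obtain $N$ from $T$ by replacing each edge labeled $i$ with its own copy of $P_i$. It has at most $4^dk$ edges, which is polynomial in $1/\epsilon$ uniformly in $R$. Equations (8), (13) and (14) give
$$H(W)\le R-\epsilon\ \Rightarrow\ B(N[W])\le\tfrac14,\qquad H(W)\ge R+\epsilon\ \Rightarrow\ V(N[W])\ge\tfrac34 .$$
The dual $N^*$ is $T^*$ with the networks $P_i^*$ inserted. These have the same averages (13), and $f_{T^*}(x)=1-f_T(1-x)$ satisfies Eq. (14) with $1-R$ in place of $R$. So the same two implications hold for $N^*$ with $1-R$. Substituting $N$ into the square lattice and applying Lemmas 1 and 3 proves Theorem 1. ∎

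***Conclusion and discussion.—*** We have proved that the choice of lattice alone lets surface codes attain the quantum GV bound, including its extension to qubit loss, and strictly exceed it at every bias. Decoding requires only local likelihood updates followed by weighted matching. We have also turned the trade-off between error- and loss-tolerances into the sharp inequality (11).

These results assume perfect syndrome measurements. For each lattice the stabilizer weights are independent of $L$, but they and the exponent $c$ are large, so we do not propose these lattices as practical layouts. Nor do we improve the thresholds of unrestricted quantum codes [14].

Two questions remain open. The best symmetric threshold of a surface code lies between 11.27% and 14.64%, and its value is unknown. It is also unknown whether, on every lattice, correctability of pure loss at rate $B(W)$ implies correctability of $W$. This would be a converse companion to Lemma 2(a). Its analogue for block decoding of classical linear codes was proved recently [22].
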